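\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}\xspace}
\newcommand{\eqwl}[1]{\equiv_{#1\text{-}\mathrm{WL}}}
\newcommand{\cclass}[1]{\ensuremath{\mathcal{C}(#1)}\xspace}
\newcommand{\rclass}[1]{\ensuremath{\mathcal{R}(#1)}\xspace}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}

\title{On Weisfeiler-Leman Invariance:\\
Matchings, Factors, and Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

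\begin{document}

\maketitle

\begin{abstract}
We prove that graphs indistinguishable by the classical 2-dimensional
Weisfeiler-Leman algorithm (\WL2) have the same matching number. This answers
a question of Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky, and it replaces the
unspecified constant dimension obtained by Anderson, Dawar, and Holm with the
optimal one. More generally, \WL2 determines the optimum of every weighted
factor problem with lower and upper degree bounds, as well as the
Gallai-Edmonds decomposition. The main step is to show that the \WL2 color of a
pair of vertices in a weighted undirected graph determines the weight of a
minimum cut between them. For directed graphs this statement is false.
\end{abstract}

\section{Introduction}

The \emph{Weisfeiler-Leman algorithm} \cite{WL68} colors the ordered pairs of
vertices of a graph. At the start it only tells apart edges, nonedges, and
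loops. In each round it refines the color of a pair $(u,v)$ by recording, for
any two colors, how many vertices $z$ show these colors on $(u,z)$ and
$(z,v)$. This procedure is the second member of a hierarchy of algorithms \WL k,
whose first member is color refinement. We write $G\eqwl kH$ if \WL k does not
distinguish the graphs $G$ and $H$. Equivalently, $G$ and $H$ satisfy the same
sentences of the counting logic with $k+1$ variables~\cite{CFI92}.

\begin{definition}
A graph parameter is \emph{\WL k-invariant} if it takes equal values on any
two graphs with $G\eqwl kH$. Its \emph{Weisfeiler-Leman dimension} is the least
such $k$. Graph properties are treated as parameters with two values.
\end{definition}

Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky \cite{AFKV} studied this notion for
subgraphs. They introduced the class \cclass k of those patterns $F$ for which
the number of copies of $F$ is \WL k-invariant, and the class \rclass k of
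those $F$ for which the existence of a copy is \WL k-invariant. The classes
\cclass k are now completely known, by results of Neuen \cite{Neuen} and of
Lanzinger and Barcel\'o \cite{LB}. Much less is known about \rclass k for
$k\ge2$.

The two notions part most clearly on the matchings $sK_2$. The class \cclass2
contains $sK_2$ only for $s\le5$ \cite{AFKV}, and no class \cclass k contains
all of them \cite{Neuen,LB}. As for existence, color refinement determines the
fractional matching number and, hence, the matching number of bipartite
graphs; see \cite{SU97,GKMS14}. It does not determine the matching number
$\nu(G)$ in general, as the graphs $C_6$ and $2C_3$ show. Anderson, Dawar, and
Holm \cite{ADH15}, answering a question of Blass, Gurevich, and Shelah
\cite{BGS02}, proved that $\nu(G)$ is definable in fixed-point logic with
counting. Their proof simulates the ellipsoid method, and it implies that $\nu$
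is \WL k-invariant for some constant $k$. Arvind et al.\ \cite[Section~4]{AFKV}
asked whether $k=2$ is enough, that is, whether \rclass2 contains all matchings
or only finitely many.

The question is tied to the ability of \WL2 to detect small cuts, since the
constraints that separate matchings from fractional matchings are conditions
on odd cuts. Kiefer and Neuen \cite{KN22} proved that \WL2 detects separators
of size two. For a connected graph formed by one class of a symmetric
association scheme, Godsil \cite{Godsil81} conjectured in 1981 that the edge
connectivity equals the degree, and this was recently confirmed by Sun, Yang,
and Xu \cite{SYX}. For the matching number we have to control cuts in graphs
with arbitrary weights and arbitrarily many vertex and edge colors.

\subsection*{Our results}

The input of \WL2 may carry weights on edges and numerical bounds on vertices.
These are regarded as initial colors.

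\paragraph{\textit{Matchings and factors.}}
We prove that the matching number is \WL2-invariant. Thus, its
Weisfeiler-Leman dimension is exactly 2, and \rclass2 contains $sK_2$ for every
$s$. The result is a special case of Theorem \ref{thm:factors}, which covers
the whole weighted factor problem: \WL2 determines whether there is a subgraph
with degrees in prescribed intervals, and it determines the maximum weight of
such a subgraph. Moreover, the color of an edge tells whether the edge occurs
in an optimal solution, and the color of a vertex tells its place in the
Gallai-Edmonds decomposition.

Behind these facts is a statement about polytopes. Take a factor of $G$,
average it over each \WL2 color class, and copy the resulting edge weights to
an equivalent graph $H$. We show that the copy is a convex combination of
factors of~$H$.

\paragraph{\textit{Minimum cuts.}}
We prove that the \WL2 color of a pair $(u,v)$ in a weighted undirected graph
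determines the weight of a minimum cut between $u$ and $v$
(Theorem~\ref{thm:cuts}). A direct treatment of this problem keeps track of two
terminals and the two ends of an edge, which is one vertex more than \WL2 can
handle. The difficulty is real, because the statement fails for directed
graphs (Section~\ref{s:directed}).

\paragraph{\textit{Further consequences.}}
\begin{itemize}
\item
The edge connectivity, the fractional chromatic index, the minimum weight of a
$T$-join, and the Held-Karp bound are \WL2-invariant.
\item
Let $G$ be a connected graph formed by \emph{any union} of classes of an
association scheme, commutative or not. Then the edge connectivity of $G$
equals its degree, and $G$ has a perfect matching or is factor-critical. For
vertex-transitive graphs this is classical \cite{Mader71,LP86}. For a single
class of a symmetric scheme, the edge connectivity and the perfect matching are
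obtained in~\cite{SYX}.
\end{itemize}

\noindent
Several ingredients of the proofs are known. Averaging over an equitable
partition is standard in fractional graph theory \cite{SU97,GKMS14}. The
uncrossing of a smallest minimum cut goes back to Mader \cite{Mader71} and
Watkins \cite{Watkins70}. Violated blossom inequalities are located with a
Gomory-Hu tree as in Padberg and Rao \cite{PR82} and in Letchford, Reinelt, and
Theis \cite{LRT08}, and the plan of finding them canonically is that of
\cite{ADH15}. The new steps are Lemma \ref{lem:square}, which replaces the use
of automorphisms, and the reduction to a single vertex color by means of an
averaged multiflow.

\paragraph{Notation.}
A \emph{weight function} on a finite set $V$ is a symmetric function
$w:V^2\to\mathbb Q_{\ge0}$ that vanishes on the diagonal. For $X\subseteq V$ we
put
$$
d_w(X)=\sum_{x\in X,\ y\notin X}w(x,y),
$$
and we call $d_w(\{v\})$ the \emph{degree} of $v$. The function $d_w$ is
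\emph{submodular}, that is, $d_w(X\cap Y)+d_w(X\cup Y)\le d_w(X)+d_w(Y)$. We let
$\lambda_w(u,v)$ be the minimum of $d_w(X)$ over all $X$ with $u\in X$ and
$v\notin X$, and we put $\lambda_w(u,u)=\infty$. For $\tau>0$, the condition
$\lambda_w(u,v)\ge\tau$ defines an equivalence relation on $V$. Every set $X$
with $d_w(X)<\tau$ is a union of its equivalence classes. For
$R\subseteq V^2$ we write $R(u)=\{x:(u,x)\in R\}$.

\section{Coherent configurations and averaging}\label{s:prelim}

A \emph{coherent configuration} $\X$ on $V$ is a partition of $V^2$ into
\emph{classes} with the following properties. The diagonal is a union of
classes. The transpose $R^\top$ of a class $R$ is a class. For any classes
$R,S,T$, the number of $z$ with $(x,z)\in R$ and $(z,y)\in S$ is the same for
all $(x,y)\in T$; these are the \emph{intersection numbers}. We refer to
\cite{CP} for the standard facts recalled in this section.

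The diagonal classes partition $V$ into \emph{fibers}. Each class $R$ lies in
$P\times Q$ for two fibers $P$ and $Q$, and the \emph{valency} $|R(u)|$ is the
same for all $u\in P$. If there is only one fiber, then $\X$ is called
\emph{homogeneous}, or an \emph{association scheme}.

A \emph{relation} is a union of classes. A \emph{parabolic} is a relation that
is an equivalence relation on $V$, and its equivalence classes are called
\emph{blocks}. The equivalence relation generated by a relation is a parabolic.
A function on $V^2$ is \emph{coherent} if it is constant on every class, and a
function on $V$ is coherent if it is constant on every fiber. For any real
function $M$ on $V^2$, we obtain a coherent function $\overline M$ by replacing
each value with the average of $M$ over its class. If $N$ is coherent, then
\begin{equation}\label{eq:proj}
\sum_{x,y}N(x,y)M(x,y)=\sum_{x,y}N(x,y)\overline M(x,y).
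\end{equation}

An \emph{algebraic isomorphism} from $\X$ to $\X'$ is a bijection $R\mapsto R'$
between their classes that preserves the intersection numbers. It also
preserves the diagonal, transposition, valencies, and the sizes of fibers. It
carries each fiber, relation, or coherent function of $\X$ to an object of the
same kind in $\X'$, which we mark with a prime. The stable \WL2 coloring of a
graph is a coherent configuration in which the initial coloring is coherent.
If $G\eqwl2H$, then the bijection between classes of equal color is an
algebraic isomorphism. Conversely, classes that correspond under an algebraic
isomorphism respecting the initial colors receive equal colors; see
also~\cite{FKV}.

We will use four constructions of coherent configurations.
\begin{description}
\item[Restriction.]
Let $Z$ be a fiber, or a block of a parabolic of a homogeneous configuration.
The classes that meet $Z^2$ induce a homogeneous configuration on~$Z$.
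\item[Quotient.]
If $\E$ is a parabolic, then the images of the classes form a coherent
configuration on the set of blocks, and preimages of its classes are relations
of $\X$. If $w$ is a coherent weight function, then so is the function $w/\E$
that assigns to two distinct blocks the total weight between them.
\item[Adding a point.]
A new point $z$ can be added as a fiber, with the new classes $\{(z,z)\}$,
$\{z\}\times P$, and $P\times\{z\}$ for all fibers $P$. Algebraic isomorphisms
extend to the new point.
\item[Doubling.]
Given an algebraic isomorphism between $\X$ on $V$ and $\X'$ on a disjoint set
$V'$, the sets $R\cup R'$ and $(P\times Q')\cup(P'\times Q)$ form a coherent
configuration on $V\cup V'$. Here $R$ ranges over the classes and $P,Q$ over
the fibers of $\X$. Indeed, each nonzero intersection number of this partition
is an intersection number, a valency, or the size of a fiber of~$\X$.
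\end{description}

The \emph{type} of a triple $(u,p,q)$ is the list of the classes of $(u,p)$,
$(u,q)$, and $(p,q)$. The definition of a coherent configuration has the
following consequence.
\begin{quote}
$(*)$\quad When a triple ranges over one type, each of its three pairs ranges
over its class and takes every value equally often.
\end{quote}

\begin{lemma}\label{lem:count}
Let $a(u,p,q)$ be a real function that depends only on the type of $(u,p,q)$,
and put $\ell_u(M)=\sum_{p,q}a(u,p,q)M(p,q)$.
\begin{enumerate}[\bf 1.]
\item
If $M$ is coherent, then $\ell_u(M)$ depends only on the fiber of $u$, and it
is preserved by algebraic isomorphisms.
\item
For any $M$ and any vertex $u$ in a fiber $P$, we have
$\ell_u(\overline M)=\frac1{|P|}\sum_{v\in P}\ell_v(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.}
The number of triples of a given type with first entry $u$ is either zero or
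the product of a valency and an intersection number.

\textit{2.}
By $(*)$, the sum $\sum_{v\in P}a(v,p,q)$ is a coherent function of $(p,q)$.
Therefore \eqref{eq:proj} gives
$\sum_{v\in P}\ell_v(M)=\sum_{v\in P}\ell_v(\overline M)$, and the terms on the
right are equal by Part~1.
\end{proof}

In particular, for a relation $\Y$ and a coherent weight function $w$, the
numbers $|\Y(u)|$ and $d_w(\Y(u))$ depend only on the fiber of $u$. Also, the
degree of $u$ in $\overline M$ is the average degree of $M$ on the fiber
of~$u$.

The nonempty sets $R(u)$, where $R$ is a class, are the \emph{$u$-cells}. They
partition $V$, and $\{u\}$ is one of them. A set is \emph{$u$-definable} if it
is a union of $u$-cells, that is, if it equals $\Y(u)$ for a relation $\Y$.

\begin{lemma}\label{lem:round}
Let $w$ be a coherent weight function, $u\in V$, and $X\subseteq V$. There is a
random $u$-definable set $Y$ with the following properties.
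\begin{enumerate}[\bf 1.]
\item
$Y$ always contains the $u$-cells that are contained in $X$, and it always
avoids the $u$-cells that are disjoint from $X$.
\item
$\mathbb E\,|Y|=|X|$ and $\mathbb E\,d_w(Y)\le d_w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in a $u$-cell $C$, put $\varphi(x)=|X\cap C|/|C|$. Let
$Y=\{x:\varphi(x)>t\}$, where $t$ is uniform in $[0,1)$. Part 1 and the formula
for $\mathbb E\,|Y|$ are clear, and
$$
\mathbb E\,d_w(Y)=\frac12\sum_{x,y}w(x,y)\,|\varphi(x)-\varphi(y)|.
$$
Consider $u$-cells $C,D$ and a class $R$ that meets $C\times D$. By $(*)$, the
bipartite graph $R\cap(C\times D)$ is biregular. Hence, the average of
$1_X(x)-1_X(y)$ over its pairs is the common value of $\varphi(x)-\varphi(y)$ on
them. It follows that the average of $|1_X(x)-1_X(y)|$ is at least
$|\varphi(x)-\varphi(y)|$. Since $w$ is constant on $R$, summing over $C$, $D$,
and $R$ gives the required inequality.
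\end{proof}

\section{Invariance of minimum cuts}\label{s:cuts}

\begin{theorem}\label{thm:cuts}\hfill
\begin{enumerate}[\bf 1.]
\item
If $w$ is a coherent weight function on a coherent configuration, then the
function $\lambda_w$ is coherent.
\item
Let $G\eqwl2H$ be undirected graphs with nonnegative rational edge weights.
If a pair of distinct vertices of $G$ and a pair of vertices of $H$ have the
same stable color, then the minimum cuts separating these pairs have the same
weight.
\end{enumerate}
\end{theorem}

Part 2 follows by applying Part 1 to the doubled configuration, with weight 0
between $V(G)$ and $V(H)$. We prove Part 1 in three stages. First we find, in a
homogeneous configuration, one class whose pairs are as well connected as the
degree permits. Then we show how to apply this to a fiber of an arbitrary
configuration. Finally, we contract the class and use induction.

\subsection{The homogeneous case}

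Lemma \ref{lem:round} alone cannot turn a small cut into a small definable cut,
because it may return $Y=V$. The next lemma removes this obstacle. Its proof
squares a test function, as in the usual proof of Cheeger's inequality.

\begin{lemma}\label{lem:square}
Let $\X$ be homogeneous, let $w$ be a coherent weight function, and let
$\emptyset\ne A\subsetneq V$. Then there is a relation $\Y$ such that
$u\in\Y(u)\ne V$ and $d_w(\Y(u))\le d_w(A)$ for all $u\in V$.
\end{lemma}

\begin{proof}
Put $n=|V|$ and $a=|A|$. Passing to the complement if necessary, assume that
$a\le n/2$. Define
$$
\varphi(x,y)=\frac na\,\Pr[\,x^*\in A\text{ and }y^*\in A\,],
$$
where $(x^*,y^*)$ is a uniformly random pair from the class of $(x,y)$. The
function $\varphi$ is coherent and symmetric. It equals 1 on the diagonal, and
each of its rows has sum $a$. Since $x^*$ is uniform in $V$, we have
\begin{equation}\label{eq:oneminus}
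1-\varphi(x,y)=\frac na\,\Pr[\,x^*\in A\text{ and }y^*\notin A\,].
\end{equation}
Thus $0\le\varphi\le1$, and \eqref{eq:proj} gives
\begin{equation}\label{eq:length}
\sum_{x,y}w(x,y)\,(1-\varphi(x,y))=\frac na\,d_w(A).
\end{equation}
Let $(u^*,x^*,y^*)$ be a random triple of the same type as $(u,x,y)$. If
$u^*,x^*\in A$, then either $u^*,y^*\in A$, or $x^*\in A$ and $y^*\notin A$. By
$(*)$ and \eqref{eq:oneminus}, and by symmetry in $x$ and $y$, we obtain
\begin{equation}\label{eq:lip}
|\varphi(u,x)-\varphi(u,y)|\le1-\varphi(x,y).
\end{equation}

Let $\theta$ be the least value of $\varphi$, so that
$0\le\theta\le a/n\le\frac12$. Put $\psi=\varphi-\theta$. This function is
nonnegative, and its rows and columns have sum $a-\theta n$. For
$0\le t<1-\theta$, the relation $\Y_t=\{(u,x):\psi(u,x)>t\}$ satisfies
$u\in\Y_t(u)\ne V$ for all $u$. Let $\gamma$ be the minimum of $d_w(\Y_t(u))$
over these $t$; it does not depend on $u$. Then
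\begin{align*}
n\gamma(1-\theta)^2
&\le\sum_u\int_0^{1-\theta}2t\,d_w(\Y_t(u))\,dt\\
&=\frac12\sum_{x,y}w(x,y)\sum_u\big|\psi(u,x)^2-\psi(u,y)^2\big|\\
&\le\frac12\sum_{x,y}w(x,y)\,(1-\varphi(x,y))\sum_u\big(\psi(u,x)+\psi(u,y)\big)\\
&=n\,d_w(A)\Big(1-\frac{\theta n}a\Big),
\end{align*}
where we used \eqref{eq:lip} and then \eqref{eq:length}. Since
$1-\theta n/a\le1-2\theta\le(1-\theta)^2$, we conclude that $\gamma\le d_w(A)$.
\end{proof}

In the next two lemmas, $\X$ is homogeneous, $\E$ is a parabolic whose blocks
have size at least 2, and $w$ is a coherent weight function that vanishes
outside $\E$. We let $\mu$ be the minimum of $d_w(X)$ over all nonempty proper
subsets $X$ of blocks of~$\E$.

\begin{lemma}\label{lem:atoms}
There is a parabolic $\E_1\subsetneq\E$ such that $d_w(A)=\mu$ for every block
$A$ of~$\E_1$.
\end{lemma}

\begin{proof}
Call a nonempty proper subset $X$ of a block of $\E$ \emph{tight} if
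$d_w(X)=\mu$, and call a tight set of the least possible size an \emph{atom}.

We first note that an atom $A$ is contained in every tight set $X$ that it
meets. Let $Z$ be the block containing both sets. If $A\cup X=Z$, then
$Z\setminus X$ is a tight proper subset of $A$, which is impossible. Otherwise
$d_w(A\cup X)\ge\mu$, so $A\cap X$ is tight by submodularity, and therefore
$A\subseteq X$.

Now fix an atom $A$ in a block $Z$, and let $u\in A$. Lemma \ref{lem:square},
applied to the restriction of $\X$ to $Z$, gives a $u$-definable tight set $X$
containing $u$. As we have just seen, $A\subseteq X$. Apply Lemma
\ref{lem:round} to $u$ and $A$. The random set $Y$ always satisfies
$u\in Y\subseteq X$, so $d_w(Y)\ge\mu$. Since $\mathbb E\,d_w(Y)\le\mu$, the set
$Y$ is tight with probability 1. Since $\mathbb E\,|Y|=|A|$, it is an atom with
probability 1.

Thus, there is a relation $\E_1\subsetneq\E$ containing the diagonal such that
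$\E_1(u)$ is an atom. By Lemma \ref{lem:count}, $\E_1(v)$ is an atom for every
$v$. Any two atoms are equal or disjoint, and $v\in\E_1(v)$. Hence $\E_1$ is an
equivalence relation.
\end{proof}

\begin{lemma}\label{lem:pendant}
Let $r$ be the common degree of the vertices in $w$. Then there is a
non-diagonal class $R\subseteq\E$ such that $\lambda_w(u,v)\ge r$ for all
$(u,v)\in R$.
\end{lemma}

\begin{proof}
We use induction on the block size of $\E$. Observe that
$d_w(X\cap Z)\le d_w(X)$ for every set $X$ and every block $Z$. So, to separate
two vertices of $Z$, it is enough to consider subsets of $Z$. If $\mu\ge r$,
which includes the case of block size 2, then any non-diagonal class in $\E$
will do.

Assume that $\mu<r$, and take $\E_1$ from Lemma \ref{lem:atoms}. Its blocks have
a common size $a$, and $a\ge2$ because $\mu<r$. By Lemma \ref{lem:count}, all
vertices send the same weight out of their $\E_1$-blocks, and this weight must
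be $\mu/a$. Define
$$
w_1(x,y)=w(x,y)+\frac{\mu}{a(a-1)}\quad\text{for $(x,y)\in\E_1$, $x\ne y$},
$$
and let $w_1$ be zero on all other pairs. This coherent weight function again
has degree $r$. For a subset $Y$ of a block of $\E_1$, we have
\begin{equation}\label{eq:split}
d_w(Y)-d_{w_1}(Y)=\frac{\mu|Y|}a-\frac{\mu|Y|(a-|Y|)}{a(a-1)}\ge0.
\end{equation}
By induction, there is a non-diagonal class $R\subseteq\E_1$ on which
$\lambda_{w_1}\ge r$.

Let $(u,v)\in R$, and let $A\subset Z$ be the blocks of $\E_1$ and $\E$ that
contain $u$ and $v$. Consider $X\subseteq Z$ with $u\in X$ and $v\notin X$. If
$X\cup A\ne Z$, then $d_w(X\cup A)\ge\mu=d_w(A)$, and submodularity shows that
$Y=X\cap A$ satisfies $d_w(Y)\le d_w(X)$. If $X\cup A=Z$, then
$Y=A\setminus X=Z\setminus X$ satisfies $d_w(Y)=d_w(X)$. In both cases $Y$ is a
subset of $A$ containing exactly one of $u$ and $v$. By \eqref{eq:split},
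$d_w(X)\ge d_w(Y)\ge d_{w_1}(Y)\ge r$.
\end{proof}

\subsection{Reduction to one fiber}

Let $w$ be a weight function on $V$, and let $P\subseteq V$. For $u\in P$, put
$$
\iota_P(u)=\min\{d_w(X):X\cap P=\{u\}\}.
$$
We need the fractional form of a classical theorem on multiflows.

\begin{theorem}[Lov\'asz \cite{Lovasz76}, Cherkassky \cite{Cherkassky77}; see
{\cite[Chapter 73]{Schrijver}}]\label{thm:LC}
One can assign nonnegative rational amounts to the paths joining distinct
vertices of $P$ so that the paths through any edge $xy$ have total amount at
most $w(x,y)$, and the paths ending at any $u\in P$ have total amount
exactly~$\iota_P(u)$.
\end{theorem}

\begin{lemma}\label{lem:fiber}
Let $w$ be a coherent weight function, and let $P$ be a fiber.
\begin{enumerate}[\bf 1.]
\item
$\iota_P(u)$ has the same value $\iota_P$ for all $u\in P$. There is a relation
$\Y$ such that $\Y(u)\cap P=\{u\}$ and $d_w(\Y(u))=\iota_P$ for all $u\in P$.
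\item
If $|P|\ge2$, then there is a non-diagonal class $R\subseteq P^2$ such that
$\lambda_w(u,v)\ge\iota_P$ for all $(u,v)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.}
Choose $u\in P$ minimizing $\iota_P(u)$. The sets $\{u\}$ and $P\setminus\{u\}$
are $u$-definable. By Lemma \ref{lem:round}, the value $\iota_P(u)$ is attained
by a set of the form $\Y(u)$. By Lemma \ref{lem:count}, $\Y(v)$ has the same
cut weight for each $v\in P$, and it meets $P$ only in~$v$.

\textit{2.}
Take the paths given by Theorem \ref{thm:LC}. Let $m_0(s,x)$ be the total
amount of the paths with ends $s$ and $x$. Let $F_0(s,x,y)$ be the total amount
of the paths that have an end at $s$ and, when traversed from $s$, make the
step from $x$ to $y$. Both functions vanish for $s\notin P$. A path through the
edge $xy$ makes the step from $x$ to $y$ for exactly one of its two ends.
Therefore, $F=F_0$ and $m=m_0$ satisfy
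\begin{align}
\sum_sF(s,x,y)&\le w(x,y),\label{eq:cap}\\
\sum_yF(s,x,y)-\sum_yF(s,y,x)&=\iota_P\cdot[x=s]-m(s,x)\qquad(s\in P),\label{eq:cons}
\end{align}
where $[x=s]$ is 1 if $x=s$ and 0 otherwise.

Now let $F$ be obtained by averaging $F_0$ over each type of triples, and let
$m=\overline{m_0}$. By $(*)$, the sum of $F$ over any one of its three arguments
is the class average of the corresponding sum of $F_0$. Hence \eqref{eq:cap} and
\eqref{eq:cons} also hold for these $F$ and $m$. Moreover, $m$ is a coherent
weight function supported on $P^2$, and each vertex of $P$ has degree $\iota_P$
in it.

Let $X\subseteq V$. We sum \eqref{eq:cons} over $s\in X\cap P$ and $x\in X$. The
right-hand sides add up to $d_m(X\cap P)$. On the left, the steps inside $X$
cancel, so \eqref{eq:cap} gives
$$
d_m(X\cap P)\le\sum_{x\in X,\ y\notin X}\ \sum_sF(s,x,y)\le d_w(X).
$$
Thus $\lambda_w\ge\lambda_m$ on $P^2$. It remains to apply Lemma
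\ref{lem:pendant} to the restriction of $\X$ to $P$, with the weight function
$m$ and the parabolic $P^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cuts}}

Fix $\tau>0$, and write $u\sim v$ if $\lambda_w(u,v)\ge\tau$. It suffices to
show that $\sim$ is a union of classes. We use induction on $|V|$.

\Case1{Some non-diagonal class $R$ is contained in $\sim$.}
Let $\E$ be the parabolic generated by $R$. Every set $X$ with $d_w(X)<\tau$ is
a union of blocks of $\E$. Hence $u\sim v$ if and only if
$\lambda_{w/\E}(\E(u),\E(v))\ge\tau$. The quotient configuration has fewer
points, so the claim follows by induction.

\Case2{No non-diagonal class is contained in $\sim$.}
We show that $\sim$ is the diagonal. Suppose that $u\sim v$ and $u\ne v$. Let
$R$ be the class of $(u,v)$, and let $Q$ be the fiber of $v$.

We have $\iota_Q<\tau$. If $|Q|\ge2$, this follows from Part 2 of Lemma
\ref{lem:fiber} and the assumption of the present case. If $|Q|=1$, then
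$\iota_Q=0$. Let $\Y$ be the relation given by Part 1 of that lemma for $Q$.
Since $d_w(\Y(v))<\tau$ and $u\sim v$, we have $u\in\Y(v)$. Consider any
$v_1\in R(u)$. The pairs $(v_1,u)$ and $(v,u)$ lie in the same class, so
$u\in\Y(v_1)$. Since $d_w(\Y(v_1))<\tau$, it follows that $v\in\Y(v_1)$. But
$\Y(v_1)\cap Q=\{v_1\}$, and hence $v_1=v$. This proves that $R$ has valency~1.

As $R$ is not contained in $\sim$, there is a pair $(x,y)\in R$ with
$\lambda_w(x,y)<\tau$. Both $\{x\}$ and $\{y\}$ are $x$-cells. By Lemma
\ref{lem:round}, there is a relation $\Z$ with $x\in\Z(x)$, $y\notin\Z(x)$, and
$d_w(\Z(x))<\tau$. Then $\Z(u)$ contains $u$, does not contain $v$, and has the
same cut weight. This contradicts $u\sim v$ and completes the proof.\qed

\subsection{Directed networks}\label{s:directed}

Theorem \ref{thm:cuts} does not extend to directed graphs. Let $\Gamma$ be
either the $4\times4$ rook's graph or the Shrikhande graph. Both are strongly
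regular with parameters $(16,6,2,2)$. The two common neighbors of an edge are
adjacent in the first graph and non-adjacent in the second.

Build a network with four vertices $s_u,x_u,y_u,t_u$ for each $u\in V(\Gamma)$
and with the following capacities.
\begin{center}
\begin{tabular}{l|ccccc}
&$s_u\to x_v$&$x_u\to t_v$&$s_u\to y_v$&$y_u\to t_v$&$x_u\to y_v$\\\hline
$u,v$ adjacent&14&7&7&14&1\\
otherwise&0&21&21&0&0
\end{tabular}
\end{center}
Classify the pairs of the network by their two letters and by whether their
indices are equal, adjacent, or distinct and non-adjacent. This gives
algebraically isomorphic coherent configurations for the two choices of
$\Gamma$. Therefore, the pairs $(s_p,t_q)$ with $p$ adjacent to $q$ get the same
\WL2 color in both networks.

Consider a minimum cut from $s_p$ to $t_q$. We may put the other vertices $s_u$
on the sink side and the other vertices $t_u$ on the source side. Moving $x_v$
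or $y_v$ across the cut changes the cost of its arcs from $s_p$ and to $t_q$ by
at least 7, and the cost of its unit arcs by at most 6. So the former arcs
decide its side: $x_v$ is on the source side, and $y_v$ is on the sink side,
exactly when $v$ is a common neighbor of $p$ and $q$. The cut contains two unit
arcs for the rook's graph and none for the Shrikhande graph, while the rest of
its capacity depends only on the parameters of $\Gamma$. Thus, the two minimum
cuts differ.

\section{Invariance of matchings and factors}\label{s:matchings}

Given integer bounds $0\le g(v)\le f(v)$ on the vertices of a graph, a
\emph{$(g,f)$-factor} is a spanning subgraph in which every vertex $v$ has
degree between $g(v)$ and $f(v)$. Matchings are the case $g=0$, $f=1$. The
\emph{Gallai-Edmonds decomposition} of $G$ has three parts: the set $D(G)$ of
vertices missed by some maximum matching, the set of vertices outside $D(G)$
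with a neighbor in $D(G)$, and the remaining vertices.

\begin{theorem}\label{thm:factors}
Let $G\eqwl2H$, where the graphs carry degree bounds $g,f$ and real edge
weights $\omega$ as part of their initial colorings.
\begin{enumerate}[\bf 1.]
\item
$G$ has a $(g,f)$-factor if and only if $H$ has one, and the maximum weights of
such factors are equal. In particular, $\nu(G)=\nu(H)$.
\item
If an edge of $G$ belongs to a $(g,f)$-factor of maximum weight, then so does
every edge of $H$ with the same stable color.
\item
Vertices of $G$ and $H$ with the same stable color lie in corresponding parts
of the Gallai-Edmonds decompositions.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections. The idea is that a violated
inequality of the factor polytope can always be defined from a single vertex.
Such an inequality can then be moved from one graph to the other.

\subsection{Odd cuts}

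For $T\subseteq V$, a set $X$ is \emph{$T$-odd} if $|X\cap T|$ is odd. By the
theorem of Gomory and Hu \cite{GH61}, every weight function $w$ admits a tree on
$V$ with the following property: if an edge $xy$ is removed from the tree, then
the vertex set $X$ of either component satisfies $d_w(X)=\lambda_w(x,y)$.

\begin{lemma}\label{lem:odd}
Let $w$ be a coherent weight function, and let $\tau>0$.
\begin{enumerate}[\bf 1.]
\item
If some nonempty proper subset $X$ of $V$ has $d_w(X)<\tau$, then there is such
a set that is $u$-definable for some $u$.
\item
Let $T$ be a union of fibers with $|T|$ even. If some $T$-odd set $X$ has
$d_w(X)<\tau$, then there is such a set that is $u$-definable for some~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:cuts}, the pairs with $\lambda_w\ge\tau$ form a parabolic.
Its blocks are the components that remain when the edges with $\lambda_w<\tau$
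are deleted from a Gomory-Hu tree. Contracting the blocks, we obtain a tree
$\Theta$ in which every edge defines a cut of weight less than~$\tau$.

\textit{1.}
The tree $\Theta$ has at least two nodes. If the block $K$ is a leaf of
$\Theta$, then $d_w(K)<\tau$, and $K$ is $u$-definable for $u\in K$.

\textit{2.}
Since $X$ is a union of blocks, some block is $T$-odd. Since $|T|$ is even, at
least two blocks are $T$-odd. Let $K$ be a leaf of the smallest subtree of
$\Theta$ that contains all $T$-odd blocks. Then $K$ is $T$-odd, and its edge in
this subtree defines a set $X_1\supseteq K$ with $d_w(X_1)<\tau$ that contains
no other $T$-odd block.

Take $u\in K$. By Lemma \ref{lem:count}, the union $O$ of all $T$-odd blocks is a
union of fibers. Therefore, both $K$ and $O\setminus K$ are $u$-definable. Lemma
\ref{lem:round}, applied to $X_1$, gives a $u$-definable set $Y$ with
$Y\cap O=K$ and $d_w(Y)<\tau$. This set is a union of blocks, exactly one of
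which is $T$-odd. Hence $Y$ is $T$-odd.
\end{proof}

\subsection{The blossom inequalities}

Let $c$ be an integer weight function on $V$, and let
$b:V\to\mathbb Z_{\ge0}$. The \emph{edges} are the unordered pairs on which $c$
is positive, and $\delta(U)$ is the set of edges with exactly one end in $U$. We
write $b(U)$, $c(F)$, and so on for sums over sets of vertices or edges. A
\emph{perfect $(b,c)$-matching} is an integer weight function $M\le c$ in which
every vertex $v$ has degree $b(v)$.

\begin{theorem}[Edmonds and Johnson \cite{EJ70}; see
{\cite[Chapter 32]{Schrijver}}]\label{thm:EJ}
A weight function $x$ is a convex combination of perfect $(b,c)$-matchings if
and only if $x\le c$, every vertex $v$ has degree $b(v)$ in $x$, and
\begin{equation}\label{eq:blossom}
x(\delta(U)\setminus F)+c(F)-x(F)\ge1
\end{equation}
for all $U\subseteq V$ and $F\subseteq\delta(U)$ such that $b(U)+c(F)$ is odd.
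\end{theorem}

We say that $(U,F)$ is \emph{violated} by $x$ if $b(U)+c(F)$ is odd and
\eqref{eq:blossom} fails. We say that $(U,F)$ is \emph{$u$-definable} if $U$ is
$u$-definable and, for an edge $pq$ with $p\in U$ and $q\notin U$, membership in
$F$ depends only on the type of $(u,p,q)$.

\begin{lemma}\label{lem:blossom}
Let $b$, $c$, and a weight function $x\le c$ be coherent, and let $b(V)$ be
even. If $x$ violates some pair $(U,F)$, then it violates a pair that is
$u$-definable for some $u$.
\end{lemma}

\begin{proof}
Put $w=\min(x,c-x)$, which is a coherent weight function. Let $F_0$ be the set
of edges $e$ with $x(e)>c(e)/2$. For $F=F_0\cap\delta(U)$, the left-hand side of
\eqref{eq:blossom} equals $d_w(U)$. Adding an edge $e\in\delta(U)$ to this $F$,
or removing it from $F$, changes the contribution of $e$ from $w(e)$ to
$c(e)-w(e)$. Note that $c(e)-w(e)\ge c(e)/2\ge w(e)$.

\Case1{Some edge $e=uv$ has $c(e)=1$ and $\lambda_w(u,v)<2w(e)$.}
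Let $R$ be the class of $(u,v)$, and consider the graph with edge set
$R\cup R^\top$. All of its edges have weight $w(e)$. By Theorem \ref{thm:cuts},
each of them lies in a cut of weight less than $2w(e)$, and such a cut contains
no second edge of this graph. So the graph is a forest. It has a leaf, and
therefore $R$ or $R^\top$ has valency 1. Exchanging $u$ and $v$ if necessary, we
may assume that $\{v\}$ is a $u$-cell.

By Lemma \ref{lem:round}, there is a $u$-definable set $U$ with $u\in U$,
$v\notin U$, and $d_w(U)<2w(e)$. Let $F_1=F_0\cap\delta(U)$ and
$F_2=F_1\mathbin{\triangle}\{e\}$. Both $(U,F_1)$ and $(U,F_2)$ are
$u$-definable. The left-hand sides of \eqref{eq:blossom} for them are
$$
d_w(U)<2w(e)\le1\qquad\text{and}\qquad d_w(U)+1-2w(e)<1.
$$
Since $c(e)=1$, one of the numbers $b(U)+c(F_1)$ and $b(U)+c(F_2)$ is odd, and
the corresponding pair is violated.

\Case2{There is no such edge.}
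Let $(U,F)$ be violated. Suppose that $F$ differs from $F_0\cap\delta(U)$ in an
edge $e$. This edge contributes at least $c(e)/2$ to a sum that is less than 1,
so $c(e)=1$. The whole sum is at least $d_w(U)+1-2w(e)$, whence $d_w(U)<2w(e)$.
This would put us in Case 1. Consequently, $F=F_0\cap\delta(U)$ and $d_w(U)<1$.

Let $T$ be the set of vertices $v$ for which $b(v)+c(F_0\cap\delta(\{v\}))$ is
odd. It is a union of fibers. For every $Y\subseteq V$, we have
$$
|Y\cap T|\equiv b(Y)+c(F_0\cap\delta(Y))\pmod2,
$$
because the edges inside $Y$ are counted twice. Taking $Y=V$ and $Y=U$, we see
that $|T|$ is even and that $U$ is $T$-odd. Lemma \ref{lem:odd} gives a
$u$-definable $T$-odd set $Y$ with $d_w(Y)<1$. The pair $(Y,F_0\cap\delta(Y))$
is $u$-definable and violated.
\end{proof}

\begin{theorem}\label{thm:transfer}
Fix an algebraic isomorphism from $\X$ to $\X'$, and let $b$ and $c$ be coherent
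in $\X$. If $M$ is a perfect $(b,c)$-matching, then $\overline M{}'$ is a convex
combination of perfect $(b',c')$-matchings.
\end{theorem}

\begin{proof}
Put $x=\overline M$. Since $b$ and $c$ are coherent, $x\le c$ and the degrees
in $x$ are given by $b$. The same then holds for $x'$, $c'$, and $b'$. The sum of
all values of $b'$ equals $b(V)$, which is even because $M$ exists.

Suppose that the conclusion fails. By Theorem \ref{thm:EJ} and Lemma
\ref{lem:blossom}, $x'$ violates a pair that is definable from a vertex in some
fiber $P'$. This pair is specified by a relation and a set of types. For each
$u\in P$, the corresponding relation and types of $\X$ specify a $u$-definable
pair $(U_u,F_u)$. By Part 1 of Lemma \ref{lem:count}, the values of $b(U)$,
$c(F)$, and the left-hand side of \eqref{eq:blossom} are preserved. So $x$
violates $(U_u,F_u)$ for every $u\in P$.

On the other hand, $M$ satisfies \eqref{eq:blossom} for each of these pairs. The
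expression $M(\delta(U_u)\setminus F_u)-M(F_u)$ has the form $\ell_u(M)$
considered in Lemma \ref{lem:count}, and $c(F_u)$ does not depend on $u$.
Averaging over $u\in P$ and using Part 2 of that lemma, we see that $x$
satisfies these inequalities too. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:factors}}

Let $\X$ and $\X'$ be the configurations computed by \WL2 on $G$ and $H$. We
identify a factor with its adjacency matrix, and we first prove the following.
\begin{quote}
$(**)$\quad If $M$ is a $(g,f)$-factor of $G$, then $\overline M{}'$ is a convex
combination of $(g,f)$-factors of~$H$.
\end{quote}

Add three points $z,z_1,z_2$ to both configurations, and let
$N=\sum_{v\in V(G)}f(v)$. Define $c$ to be 1 on the edges of $G$, $f(v)-g(v)$ on
the pair $vz$ for each $v\in V(G)$, and $N$ on the three pairs inside
$\{z,z_1,z_2\}$. On all other pairs $c$ is 0. Define $b$ to be $f$ on $V(G)$ and
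$N$ on the new points. Both functions are coherent.

Every perfect $(b,c)$-matching restricts to a $(g,f)$-factor of $G$.
Conversely, a $(g,f)$-factor $M$ with $j$ edges extends to a perfect
$(b,c)$-matching: put $f(v)-\deg_Mv$ on $vz$, put $j$ on $zz_1$ and on $zz_2$,
and put $N-j$ on $z_1z_2$. The same holds for $H$, $b'$, and $c'$. Averaging
commutes with restriction to the old vertices, so $(**)$ follows from Theorem
\ref{thm:transfer}.

\textit{1.}
By \eqref{eq:proj}, $M$ and $\overline M$ have the same $\omega$-weight, and so
does $\overline M{}'$. By $(**)$, $H$ has a $(g,f)$-factor of at least this
weight. The roles of $G$ and $H$ are symmetric.

\textit{2.}
Let $M$ have maximum weight and contain the given edge. By Part 1, all factors
that occur with positive coefficient in the convex combination for
$\overline M{}'$ have maximum weight. Since $\overline M{}'$ is positive on every
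edge with the given color, each such edge belongs to one of them.

\textit{3.}
Apply $(**)$ with $g=0$ and $f=1$ to a maximum matching $M$ that misses a vertex
in a fiber $P$. Then $\overline M{}'$ is a convex combination of maximum
matchings of $H$, and every vertex of $P'$ has degree less than 1 in it. Hence
$P'\subseteq D(H)$. By symmetry, $D(G)$ and $D(H)$ are corresponding unions of
fibers. Whether a vertex has a neighbor in such a union is determined by its
color, so the other two parts correspond as well.\qed

\subsection{Consequences}

\begin{corollary}\label{cor:dim}
The matching number and the edge connectivity have Weisfeiler-Leman dimension
exactly 2. The class \rclass2 contains $sK_2$ for every $s\ge1$.
\end{corollary}

\begin{proof}
The upper bounds are given by Theorems \ref{thm:factors} and \ref{thm:cuts}. The
graphs $C_6$ and $2C_3$ are \WL1-equivalent and differ in both parameters.
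\end{proof}

Recall that a \emph{$T$-join} is a set of edges whose vertices of odd degree
are exactly those in $T$. The \emph{Held-Karp bound} of a graph with edge costs
is the minimum cost of a weight function $y$ on its edges that has all degrees
equal to 2 and satisfies $d_y(X)\ge2$ for all $\emptyset\ne X\subsetneq V$.

\begin{corollary}\label{cor:lp}
The fractional chromatic index is \WL2-invariant. For nonnegative edge costs, so
are the Held-Karp bound and the minimum cost of a $T$-join, where $T$ is a union
of vertex color classes and has even size.
\end{corollary}

\begin{proof}
The fractional chromatic index is the least $t$ such that the adjacency matrix
divided by $t$ is a convex combination of matchings. This matrix is coherent, so
the first claim follows from $(**)$ by linearity.

The minimum cost of a $T$-join is the minimum cost of a weight function $y$ on
the edges with $d_y(X)\ge1$ for all $T$-odd $X$ \cite{EJ73}. In both remaining
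problems, therefore, it is enough to show that $\overline y{}'$ is feasible
whenever $y$ is. The support and degree conditions are clearly preserved.
Suppose that a cut condition fails for $\overline y{}'$. By Lemma \ref{lem:odd},
it fails for a set $\Y'(u')$, where $\Y$ is a relation and $u'$ lies in a fiber
$P'$. By Part 1 of Lemma \ref{lem:count}, it then fails for $\overline y$ and
$\Y(u)$, for all $u\in P$. By Part 2 of that lemma, it fails for $y$ and one of
these sets.
\end{proof}

\begin{corollary}\label{cor:schemes}
Let $G$ be a connected graph of degree $r\ge1$ whose edge set is a relation of
a homogeneous coherent configuration. Then the edge connectivity of $G$ is $r$.
If the number of vertices is even, then $G$ has a perfect matching. If it is
odd, then $G-v$ has a perfect matching for every vertex~$v$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:atoms} with $\E=V^2$. It gives a minimum cut defined by a
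block of some size $a$. All vertices of the block have the same number $j$ of
neighbors outside it. We have $j\ge1$ by connectivity and $j\ge r-a+1$, so the
cut has $aj\ge r$ edges. The edges at one vertex form a cut of size~$r$.

By Part 3 of Theorem \ref{thm:factors}, $D(G)$ is either empty or all of $V$. In
the first case $G$ has a perfect matching. In the second case Gallai's lemma
\cite[Theorem 3.1.13]{LP86} says that $G-v$ has a perfect matching for
every~$v$. The parity of $|V|$ decides which case occurs.
\end{proof}

\section{Concluding discussion}

Corollary \ref{cor:dim} shows how far recognition and counting can diverge
already in dimension 2: the class \rclass2 is not contained in \cclass k for any
$k$. We have not obtained a full description of \rclass2, and this remains open.

The degree constraints in Theorem \ref{thm:factors} are intervals. The factor
problem stays solvable in polynomial time when the sets of allowed degrees have
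gaps of length one \cite{Cornuejols88}. Our proof rests on the linear
description in Theorem \ref{thm:EJ} and does not cover this case. Is the
existence of such a factor still \WL2-invariant?

The color of an edge $uv$ determines whether $G-u-v$ has a perfect matching, by
Part 2 of Theorem \ref{thm:factors}. We do not know whether the same is true for
non-adjacent $u$ and $v$. A positive answer would show that \WL2 also determines
Kotzig's canonical partition \cite{LP86}. The example in Section
\ref{s:directed} shows that problems with two prescribed vertices can be beyond
the reach of \WL2 even when they are solved by a single flow computation.

\end{document}
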